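\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ob}{\mathrm{Ob}}

\title{Minimal rational curves in families of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether an unsplit class of rational curves of positive anticanonical degree survives every deformation of a projective manifold. We prove that it does if the tangent bundle has no summand of degree less than $-2$ on the curves, however singular or large their moduli space is. We also prove it if the moduli space is smooth and its excess dimension is at most the anticanonical degree. As a corollary, the pseudo-index of a Fano manifold and the length of an extremal ray are locally constant in these cases.
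\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$. By a deformation of $X$ we mean a smooth projective morphism $\mathcal X\to T$ to a smooth pointed curve $(T,0)$ with $X_0=X$. We identify the homology groups of the fibers near $0$.

A class $\beta\in H_2(X,\ZZ)$ is \emph{unsplit} if it is the class of a rational curve and is not a sum of two or more such classes. We say that $\beta$ \emph{survives} if, in every deformation, it is represented by a morphism $\PP^1\to X_t$ for all $t$ near $0$. This paper is concerned with the following question.

\begin{ques}\label{ques}
Does every unsplit class $\beta$ with $-K_X\cdot\beta>0$ survive? In particular, are the pseudo-index of a Fano manifold and the lengths of its extremal rays deformation invariants?
\end{ques}

Here the pseudo-index $i(X)$ is the least anticanonical degree of a rational curve in $X$. The length of an extremal ray is the least such degree among the rational curves whose class lies on the ray.

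Wi\'sniewski proved that nef values, and Mori cones of Fano manifolds, are constant in smooth families (\cite{Wis91}, \cite{Wis09}; see \cite{dFH} for singular varieties). His argument has two cases. A family of the expected dimension deforms with $X$, and a larger family is detected by the Hard Lefschetz theorem on $X$. In the second case one obtains some curve on the ray, but not a curve of the given class. So the argument does not control the length. It also says nothing about classes in the interior of the cone, or about Picard number one.

Some obstructed families are known to survive because their Gromov--Witten invariants have been computed. This was done, from the classification of contractions, by Ruan on threefolds \cite{Ruan} and by Tian for most extremal rays on fourfolds \cite{Tian}.

To state our results, let $M$ be the space of unmarked genus zero stable maps of class $\beta$. Let $M'$ be any one of its irreducible components, and let $V\subset X$ be the locus swept out by $M'$. Define $d$, $c$ and the \emph{excess} $e\geq 0$ by
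\[
d=-K_X\cdot\beta,\qquad c=n-\dim V,\qquad \dim M'=n-3+d+e.
\]

\begin{thm}\label{thm:main}
Let $\beta$ be unsplit with $d>0$, and let $x$ be a general point of $V$. Assume one of the following.
\begin{enumerate}
\item For every curve $f:\PP^1\to X$ of $M'$ through $x$, all summands of $f^*T_X$ have degree at least $-2$.
\item The scheme $M$ is smooth at every curve of $M'$ through $x$, and either $e\leq d$, or $c=1$, or $d\geq (n-3)/2$.
\end{enumerate}
Then $\beta$ survives.
\end{thm}

The class need not be extremal. In the first case $M$ may be reducible or non-reduced, and the excess is arbitrary. In the second case the numerical condition is automatic for $n\leq 5$.

\begin{cor}\label{cor:index}
Let $\mathcal X\to T$ be a deformation of $X$.
\begin{enumerate}
\item Suppose that $X$ is Fano and that one family of rational curves of degree $i(X)$ satisfies a hypothesis of Theorem \ref{thm:main}. Then $i(X_t)=i(X)$ for $t$ near $0$.
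\item Let $R$ be a $K_X$-negative extremal ray of length $\ell$. Suppose that one family of rational curves of degree $\ell$ on $R$ satisfies a hypothesis of Theorem \ref{thm:main}. Then, for $t$ near $0$, the least anticanonical degree of a rational curve of $X_t$ with class on $R$ is $\ell$.
\end{enumerate}
\end{cor}

We do not settle Question \ref{ques} in full generality. What we can prove with no extra hypothesis is the following restriction on every component of a counterexample. It contains the first case of Theorem \ref{thm:main}.

\begin{thm}\label{thm:ineq}
Let $\beta$ be an unsplit class, of any degree $d$, which does not survive. Then $e\geq1$. Moreover, through a general point of $V$ there is a curve of $M'$ on which $T_X$ has a summand $\OO(-a)$, $a\geq2$, with
\[
c\,(a-2)\geq d+e-1 .
\]
\end{thm}

\begin{rem}
The inequality is attained for every $c\geq1$, and the condition $d>0$ in Theorem \ref{thm:main} cannot be dropped. Let $X$ be the bundle of lines in $\Omega_{\PP^c}(1)\oplus\OO(1)$. By the Euler sequence, $X$ deforms to $\PP^c\times\PP^c$. The section given by $\OO(1)$ has normal bundle $\Omega_{\PP^c}$, so its lines have $d=0$, $e=1$ and $a=2$. Their class does not survive: the relative hyperplane class has degree $-1$ on it and is nef on $\PP^c\times\PP^c$.
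\end{rem}

The idea of the proof is to look for a topological obstruction on the space $B$ of curves through $x$, rather than on $X$. By bend-and-break, the cotangent line class $\psi$ at the marked point is ample on $B$. Each curve of $B$ deforms to $X_t$ if it is allowed a small pole at the marked point, in a direction transverse to $V$. If $\beta$ does not survive, this pole is never zero, and so a top Chern class on $B$ vanishes. For Theorem \ref{thm:ineq} that class is a multiple of a power of $\psi$. In the smooth case it is the Euler class of the obstruction bundle, which we show to be non-zero by a difference equation and the Hard Lefschetz theorem on $B$.

The division into expected and excess dimension follows Wi\'sniewski, and the use of the Euler class of the obstruction bundle is as in \cite{Ruan} and \cite{Tian}. Describing $H^1$ of a negative bundle by polar parts at a marked point is familiar from the mirror theorem for concave bundles \cite{Giv}. Playing a nowhere vanishing section against an ample class goes back to Bloch and Gieseker \cite{BG}.

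\section{Unsplit curves through a general point}\label{sec:2}

From now on $\beta$ is unsplit, and cohomology has rational coefficients. Every stable map in $M$ has domain $\PP^1$ and is birational onto its image. Thus $M$ is a projective scheme with a universal curve \cite{FP}. We first dispose of the families of expected dimension.

\begin{lem}\label{lem:expected}
If $e=0$, then $\beta$ survives.
\end{lem}

\begin{proof}
Choose a map $f$ in $M'$ which lies on no other component of $M$. Then $\mathrm{Hom}(\PP^1,X)$ has dimension $n+d$ at $f$. The relative Hom-scheme of a deformation has dimension at least $n+d+1$ at $f$ (\cite{Kol}, Theorem II.1.7). So one of its components through $f$ is not contracted to a point of $T$. The image of any analytic neighborhood of $f$ in that component contains a neighborhood of $0$.
\end{proof}

\begin{constr}\label{constr}
Give $M'$ the reduced structure. Let $U\to M'$ be the universal curve and $ev:U\to V$ the evaluation map. Stratify $U$ by finitely many smooth locally closed subvarieties. If $M$ is smooth at some point of $M'$, take the part of $U$ over the smooth locus of $M$ as the open stratum.

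Let $x$ be a general point of $V$. Then $V$ is smooth at $x$, and $ev^{-1}(x)$ has pure dimension
\begin{equation}\label{eq:m}
m=\dim U-\dim V=c+d+e-2 .
\end{equation}
By generic smoothness, the restriction of $ev$ to each stratum is a submersion to $V$ at all of its points over $x$.

Let $B$ be an irreducible component of $ev^{-1}(x)$, with the reduced structure. It carries a $\PP^1$-bundle $p:C\to B$, a section $\sigma$, and a morphism $\varphi:C\to X$ which contracts $\sigma$ to $x$. Put
\[
L=\sigma^*T_{C/B},\qquad \psi=-c_1(L),\qquad h=[\sigma]+\psi .
\]
We use the same letter for a class on $B$ and its pull-back to $C$. The class $h$ restricts to zero on $\sigma$, so
\begin{equation}\label{eq:h}
h^2=h\psi,\qquad p_*h=1 .
\end{equation}
\end{constr}

The next lemma is a well-known form of bend-and-break (cf.\ \cite{Keb}).

\begin{lem}\label{lem:ample}
The class $\psi$ is ample on $B$.
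\end{lem}

\begin{proof}
The fiber of $\varphi$ over a point $y\neq x$ is finite. Otherwise there would be a positive dimensional family of curves of class $\beta$ through $x$ and $y$. It would degenerate to a reducible or non-reduced cycle (\cite{Kol}, Section II.5), and $\beta$ would split.

Let $A$ be an ample divisor on $X$ and put $b=A\cdot\beta$. The class $\varphi^*A-bh$ is trivial on the fibers of $p$ and on $\sigma$, hence is zero. For a subvariety $B'\subset B$ of dimension $k$, the map $\varphi$ is generically finite on $p^{-1}(B')$. So \eqref{eq:h} gives
\[
b^{k+1}\int_{B'}\psi^k=\int_{p^{-1}(B')}(\varphi^*A)^{k+1}>0 .
\]
The lemma follows from the Nakai--Moishezon criterion.
\end{proof}

We represent a point of $B$ by a map $f:\PP^1\to X$ with $f(0)=x$. The affine coordinate on $\PP^1$ is denoted by $z$.

\begin{lem}\label{lem:tangent}
For every such $f$, the image of the evaluation map $H^0(f^*T_X)\to T_xX$ contains $T_xV$. If $M$ is smooth at $f$, the image equals $T_xV$.
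\end{lem}

\begin{proof}
The Zariski tangent space at $(f,0)$ of the space of one-pointed stable maps is $H^0(f^*T_X)/H^0(T_{\PP^1}(-0))$. The differential of the evaluation map sends a section to its value at $0$. This tangent space contains that of the stratum of $U$ through $(f,0)$, which maps onto $T_xV$. If $M$ is smooth at $f$, the space of one-pointed maps coincides with $U$ near $(f,0)$, so the image lies in $T_xV$.
\end{proof}

Fix a complement $N$ of $T_xV$ in $T_xX$, so that $\dim N=c$. Fix also a holomorphic chart at $x$, and use it to regard tangent vectors at $x$ as constant vector fields near $x$. A polar part at $0$ of a local meromorphic section of $f^*T_X$ determines a class in $H^1(f^*T_X)$ by the connecting homomorphism.

\begin{lem}\label{lem:polar}
Let $J\geq0$, and suppose that all summands of $f^*T_X$ have degree at least $-J-1$. Then $H^1(f^*T_X)$ is spanned by the classes of the polar parts
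\[
w_1z^{-1}+\dots+w_Jz^{-J},\qquad w_1,\dots,w_J\in N .
\]
\end{lem}

\begin{proof}
Write $F=f^*T_X$. We have $H^1(F(J\cdot 0))=0$. So $H^1(F)$ is the quotient of the space of all polar parts of order at most $J$ by the polar parts of global sections of $F(J\cdot0)$.

Let $v\in T_xV$. By Lemma \ref{lem:tangent} there is $s\in H^0(F)$ with $s(0)=v$. For $1\leq j\leq J$, the product $z^{-j}s$ is a global section of $F(J\cdot0)$ with leading term $vz^{-j}$. Subtracting such sections for $j=J,J-1,\dots,1$ moves every coefficient of a given polar part into $N$.
\end{proof}

\section{A topological obstruction and the proof of Theorem \ref{thm:ineq}}\label{sec:3}

Fix $J\geq0$ such that $T_X$ has no summand of degree less than $-J-1$ on any curve of $B$.

The maps $f$ representing points of $B$ form a principal bundle over $B$ under the group $\mathrm{Aut}(\PP^1,0)$. The quotient of this group by the circle of rotations $z\mapsto\lambda z$ is contractible. Hence the bundle has a continuous reduction $S\to B$ to the circle. Thus $S$ is a compact set of holomorphic maps, stable under $f(z)\mapsto f(\lambda z)$, and $S/S^1=B$.

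Let $S^1$ act on $S\times N^J$ by
\begin{equation}\label{eq:action}
\lambda\cdot(f,w_1,\dots,w_J)=\bigl(f(\lambda z),\lambda^{-1}w_1,\dots,\lambda^{-J}w_J\bigr).
\end{equation}
This is the rule by which polar parts pull back under a rotation. The quotient is the topological vector bundle
\[
\mathcal P=\bigoplus_{j=1}^{J}N\otimes L^{\otimes j}
\]
on $B$. Its fiber at $f$ maps onto $H^1(f^*T_X)$ by Lemma \ref{lem:polar}. The main result of this section is the following.

\begin{prop}\label{prop:criterion}
Let $E\subset\mathcal P$ be a continuous complex subbundle whose fiber maps onto $H^1(f^*T_X)$ at every point of $B$. If the top Chern class of $E$ is non-zero in $H^*(B)$, then $\beta$ survives.
\end{prop}

\begin{proof}
Take a deformation of $X$ and trivialize it differentiably near $0$. This gives complex structures $I_t$ on the manifold $X$ which depend smoothly on $t$. For $f\in S$, let $E_f\subset N^J$ be the corresponding fiber of $E$.

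We first write down a perturbed Cauchy--Riemann equation. Choose a smooth function $\rho$ on $X$, supported in the chart and equal to $1$ on an open neighborhood $O$ of $x$. For $w\in N$, let $\widehat w$ be the vector field $\rho w$ on $X$. As $S$ is compact, there is $r>0$ such that every $f\in S$ maps the disc $|z|\leq 2r$ into $O$. Let $\chi$ be a smooth function of $|z|$ which is $1$ for $|z|\leq r$ and $0$ for $|z|\geq 2r$. For a map $u:\PP^1\to X$ and $w\in N^J$, consider the equation
\begin{equation}\label{eq:CR}
\bar\partial_{I_t}u+\sum_{j=1}^{J}z^{-j}\,\bar\partial\chi\otimes\widehat w_j(u)=0 ,
\end{equation}
where the complex structure on $u^*TX$ is $I_t$. It is invariant under the action \eqref{eq:action}. For $t=0$ it has the solutions $(f,0)$, $f\in S$.

Fix $q>2$, the round metric on $\PP^1$, a Hermitian metric on $(X,I_0)$, and the induced product metric on $N^J$. Write $u=\exp_f\xi$. Project the left side of \eqref{eq:CR} to its $I_0$-antilinear part; for small $t$ this projection is an isomorphism. Then transport it back to $f$ by a Hermitian connection. We obtain maps
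\[
\mathcal F_{f,t}:W^{1,q}(f^*T_X)\oplus E_f\longrightarrow L^q(\Lambda^{0,1}\otimes f^*T_X),
\]
defined near the origin, whose zeros are the solutions of \eqref{eq:CR} near $(f,0)$ with $w\in E_f$. These maps are $C^1$, and they and their derivatives depend continuously on $(f,t)$ (see \cite{MS}, Chapter 3). The derivative of $\mathcal F_{f,0}$ at the origin is
\[
D_f(\xi,w)=\bar\partial\xi+\sum_{j=1}^{J}z^{-j}\,\bar\partial\chi\otimes w_j .
\]
The sum is a Dolbeault representative of the class of the polar part $\sum w_jz^{-j}$. So $D_f$ is surjective by the assumption on $E$.

The $D_f$ form a continuous family of surjective Fredholm operators, so their kernels form a vector bundle on $S$. Let $Q_f$ be the right inverse of $D_f$ whose image is $L^2$-orthogonal to the kernel. It depends continuously on $f$.

We now apply the implicit function theorem with parameters (\cite{MS}, Appendix A.3). Since $S$ is compact, there is a neighborhood of $0$ in $T$ such that, for all $t$ in it and all $f\in S$, the equation $\mathcal F_{f,t}(Q_f\eta)=0$ has a unique small solution $\eta$. This solution is continuous in $f$. Denote the corresponding solution of \eqref{eq:CR} by $(u_t(f),w_t(f))$. Rotations preserve all the choices made above, so by uniqueness $w_t$ is equivariant. That is, $w_t$ is a continuous section of $E$ over $B$.

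The top Chern class of $E$ is non-zero, so $w_t(f)=0$ for some $f$. Then $u_t(f)$ is $I_t$-holomorphic. It is homotopic to $f$, hence has class $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
We have $e\geq1$ by Lemma \ref{lem:expected}. In particular $H^1(f^*T_X)\neq0$ for every curve of $M'$. Let $-a$ be the least degree of a summand of $T_X$ on a curve of $B$. Then $a\geq2$, and we may take $J=a-1$. The top Chern class of $\mathcal P$ is
\[
(J!)^c(-\psi)^{cJ}.
\]
It vanishes by Proposition \ref{prop:criterion}, applied to $E=\mathcal P$. Since $\psi$ is ample, this forces $cJ\geq m+1$. By \eqref{eq:m}, this reads $c(a-1)\geq c+d+e-1$.
\end{proof}

\section{Smooth families and the Hard Lefschetz theorem}\label{sec:4}

In this section we assume that $M$ is smooth at every curve of $M'$ through $x$. Then $B$ lies in the open stratum of Construction \ref{constr}, so it is a smooth projective variety.

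The tangent space of $M$ at $f$ has dimension $n-3+d+h^1(f^*T_X)$. Hence $h^1(f^*T_X)=e$ for every curve of $B$, and
\[
\Ob=R^1p_*\varphi^*T_X
\]
is a vector bundle of rank $e$ on $B$. By Lemma \ref{lem:tangent}, exactly $c$ summands of $f^*T_X$ have negative degree. Put
\[
g(y)=y^e+c_1(\Ob)\,y^{e-1}+\dots+c_e(\Ob).
\]

\begin{lem}\label{lem:difference}
The polynomial $g(y)$ divides $(y-h)^c\,g(y-h)$ in $H^{\mathrm{even}}(C)[y]$.
\end{lem}

\begin{proof}
Let $p_1,p_2$ be the two projections of $C\times_BC$, and let $\Delta$ be the diagonal. Set
\[
\mathcal E=R^1p_{1*}\bigl(p_2^*\varphi^*T_X\otimes\OO(-\Delta)\bigr).
\]
The fiber of $\mathcal E$ at a point $s$ of the curve $f$ is $H^1(f^*T_X(-s))$, which has dimension $e+c$. So $\mathcal E$ is a vector bundle on $C$. Let $G(y)=\sum_i c_i(\mathcal E)\,y^{e+c-i}$. The inclusion $\OO(-\Delta)\subset\OO$ induces a surjection $\mathcal E\to p^*\Ob$. Hence $g$ divides $G$.

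Along $\sigma$, the kernel of this surjection is the cokernel of $H^0(f^*T_X)\to T_xX$. By Lemma \ref{lem:tangent} it is the trivial bundle with fiber $T_xX/T_xV$. Thus $\sigma^*G(y)=y^cg(y)$.

Write $\OO(h)=\OO_C(\sigma)\otimes p^*L^{-1}$. The line bundles $\OO(\Delta)$ and $p_2^*\OO(\sigma)\otimes p_1^*\OO(h)$ both have degree one on the fibers of $p_1$. Both restrict to $\OO_C(\sigma)$ on the section $C\times_B\sigma$. So they are isomorphic, and the projection formula gives
\[
\mathcal E\cong p^*\sigma^*\mathcal E\otimes\OO(-h).
\]
Therefore $G(y)=(y-h)^cg(y-h)$.
\end{proof}

\begin{prop}\label{prop:euler}
If $1\leq e\leq d$, then $c_e(\Ob)\neq0$ in $H^{2e}(B)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:ample} and the Hard Lefschetz theorem, multiplication by $\psi^k$ is injective on $H^{2(e-j)}(B)$ whenever
\begin{equation}\label{eq:HL}
k\leq m-2(e-j)=c+(d-e)+2j-2 .
\end{equation}

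Suppose that $c_e(\Ob)=g(0)=0$. We prove by induction on $j=1,\dots,e$ that
\[
g(y)=y(y+\psi)\cdots\bigl(y+(j-1)\psi\bigr)\,g_j(y)\qquad\text{and}\qquad g_j(-j\psi)=0,
\]
where $g_j$ is monic of degree $e-j$. This is absurd for $j=e$, because $g_e=1$. Note that $g_j(-j\psi)$ lies in $H^{2(e-j)}(B)$.

For $j=1$, the factorization is our assumption. Setting $y=0$ in Lemma \ref{lem:difference} gives $h^{c+1}g_1(-h)=0$. By \eqref{eq:h}, the left side equals $h\,\psi^cg_1(-\psi)$. Pushing forward to $B$ gives
\[
\psi^cg_1(-\psi)=0 .
\]
Since $e\leq d$, the inequality \eqref{eq:HL} holds with $k=c$ and $j=1$. So $g_1(-\psi)=0$.

Now let $j\geq2$. The factorization follows from $g_{j-1}(-(j-1)\psi)=0$ by division with remainder. In particular $g$ vanishes at $y=-(j-1)\psi$, and by Lemma \ref{lem:difference} so does $(y-h)^cg(y-h)$. Multiply this relation by $h$, use \eqref{eq:h}, and push forward to $B$. We get $\psi^cg(-j\psi)=0$. On the other hand, the factorization gives $g(-j\psi)=j!\,(-\psi)^jg_j(-j\psi)$. Hence
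\[
\psi^{c+j}g_j(-j\psi)=0 .
\]
Since $j\geq2$ and $e\leq d$, the inequality \eqref{eq:HL} holds with $k=c+j$. So $g_j(-j\psi)=0$, and the induction is complete.
\end{proof}

\begin{rem}
The smoothness assumption of this section holds if $V$ is smooth and its normal bundle has only negative summands on the curves of $M'$ through $x$. Indeed, such a curve $f$ is free in $V$ by Lemma \ref{lem:tangent}, and $H^0(f^*T_X)=H^0(f^*T_V)$. So its deformations inside $V$ already fill out the Zariski tangent space of $M$.
\end{rem}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:index}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\beta$ does not survive. By Theorem \ref{thm:ineq} we have $e\geq1$, and $T_X$ has a summand $\OO(-a)$ on some curve of $M'$ through $x$, with
\begin{equation}\label{eq:final}
c\,(a-2)\geq d+e-1\geq1 .
\end{equation}
Thus $c\geq1$ and $a\geq3$. This contradicts the first hypothesis.

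Now assume that $M$ is smooth at the curves of $M'$ through $x$. There are three cases.

If $c=1$, then $\OO(-a)$ is the only negative summand, so $e=h^1(f^*T_X)=a-1$. Then \eqref{eq:final} gives $d\leq0$, a contradiction.

If $e\leq d$, consider the map $\mathcal P\to\Ob$. It is a continuous surjection of vector bundles. The orthogonal complement $E$ of its kernel is isomorphic to $\Ob$, so $c_e(E)\neq0$ by Proposition \ref{prop:euler}. Then $\beta$ survives by Proposition \ref{prop:criterion}, a contradiction.

Finally, let $c\geq2$ and $d\geq(n-3)/2$. The map $\varphi:C\to V$ is generically finite onto its image, so $m+1\leq n-c$. By \eqref{eq:m},
\[
e\leq n-2c-d+1\leq n-3-d\leq d ,
\]
and we are in the previous case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
In both parts, the class $\beta$ of the given family is unsplit. In the first this holds because every rational curve has degree at least $i(X)$. In the second, the summands of a splitting would lie on $R$ and have degree less than $\ell$. By Theorem \ref{thm:main}, $\beta$ survives. So the least degree on a nearby fiber is at most the least degree on $X$.

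Suppose that it is strictly smaller on a sequence of fibers converging to $X$. The corresponding curves have bounded degree with respect to a relatively ample divisor. The relative space of stable maps of bounded degree is proper over $T$, so a subsequence converges to a non-constant stable map to $X$ of smaller anticanonical degree than $\beta$. In the second part its class lies on $R$, and hence so do the classes of its components. In both parts, a non-constant component contradicts the minimality of $\beta$.
\end{proof}

\end{document}
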